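\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\Lev}{{\rm Lev}}
\title[Arakelov equalities and the Kobayashi metric]{Pluricanonical Arakelov equalities\\ and the Kobayashi metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study families of $n$-folds for which a subsheaf of a pluricanonical direct image reaches the Arakelov bound. Over a base of dimension at least two with ample log canonical class, we show that no such family exists. Over a curve, for $n\leq 4$ and in every pluricanonical degree, we show that the moduli map is isometric for the Kobayashi--Royden metric. This is the infinitesimal form of a conjecture of Hu, L\"u and Zuo. It follows from a Schwarz lemma for bicanonical forms with the optimal constant, which extends Royden's inequality for curves to surfaces, threefolds and fourfolds.
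\end{abstract}
\maketitle

\section*{Introduction}

Let $f:X\to Y$ be a semistable family of complex projective $n$-folds over a projective curve, smooth over $U=Y\setminus S$, and assume that $d=\deg\Omega^1_Y(\log S)$ is positive. The Arakelov inequality of \cite{VZ06} and \cite{MVZ06} bounds the slope of every subsheaf of $f_*\omega_{X/Y}^\nu$ by $n\nu d/2$. This article is about the families which reach this bound, or its analogue over a base of higher dimension.

For $n=1$ and fibres of genus at least two, equality forces $U$ to cover a Teichm\"uller curve. This is due to M\"oller \cite{Mo06} for $\nu=1$, and to Hu, L\"u and Zuo \cite{HLZ26} for arbitrary $\nu$. By Royden's theorem \cite{Ro71a} such a curve is a Kobayashi geodesic in the moduli space. Conjecture~D of \cite{HLZ26} predicts that equality gives a Kobayashi geodesic for all $n$ and $\nu$. It is proved there for $\nu=1$, using the middle cohomology of the universal family, and left open for $n\geq 2$, $\nu\geq 2$.

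For $\nu\geq 2$ the relevant Hodge structure belongs to a cyclic covering, branched along a pluricanonical divisor. Away from $U$ there is no preferred choice of this divisor, and a chosen one may degenerate while the fibres stay smooth. Iterated Kodaira--Spencer maps have been used to construct negatively curved metrics on moduli spaces (\cite{TY15}, \cite{Den22}). To recognize a geodesic, however, one needs the exact constant.

We find this constant for $n\leq 4$ (Theorem~\ref{schwarz}). The proof considers the double coverings attached to {\em all} bicanonical forms at once, and applies the maximum principle both along the base and in the directions which move the branch divisor. As a consequence, the Arakelov equality for any $\nu$ makes the moduli map an isometry for the Kobayashi--Royden metric (Theorem~\ref{main}). If the moduli space is smooth, the tangent map moreover has a holomorphic splitting of norm one. For curves in the moduli space of abelian varieties, a logarithmic splitting of the tangent map characterizes Kobayashi geodesics \cite{MV10}.

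This is less than Conjecture~D asks for. The conjecture concerns distances between arbitrary points of the universal covering of $U$, whereas our statement is infinitesimal. For $n\geq 5$ we obtain it only up to a factor smaller than two.

Over a base of dimension $b\geq 2$ our answer is complete. Xu \cite{Xu26} proved an Arakelov inequality with the coefficient $n\nu/(b+1)$; see also \cite{Ar26} for related inequalities and their strictness. The corresponding bound for variations of Hodge structures is attained on ball quotients. When the log canonical class is ample, Xu shows that a family can attain it only over a compact ball quotient. We prove that there is no such family, whatever $n$, $\nu$ and the rank of the subsheaf may be (Theorem~\ref{ball}). So the inequality is always strict.

\section{A Schwarz lemma and the Arakelov equality}\label{results}

A {\em smooth family of $n$-folds} is a smooth proper morphism of complex spaces with a relatively ample line bundle and with connected fibres of dimension $n\geq 1$. Its Kodaira--Spencer map is denoted by $\kappa$. Over a smooth base the pluricanonical direct images are locally free and commute with base change \cite{Siu02}.

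Let $F$ be a projective manifold of dimension $n$. For $s\in H^0(F,\omega_F^\nu)$, locally of the form $a\cdot(dz)^\nu$ with $dz=dz_1\wedge\cdots\wedge dz_n$, we put
$$
\|s\|=\int_F |a|^{2/\nu}\, i^{n^2}dz\wedge d\bar z .
$$
The product of $k$ classes in $H^1(F,T_F)$ lies in $H^k(F,\bigwedge^kT_F)$. For $\beta\in H^n(F,\omega_F^{-1})$ and $q\in H^0(F,\omega_F^2)$ let $\langle\beta,q\rangle$ be the integral of a Dolbeault representative of $\beta q\in H^n(F,\omega_F)$. Thus $\langle v^n,q\rangle$ is the Griffiths--Yukawa coupling. Only its absolute value will matter.

\begin{definition}
For a tangent vector $w$ of a complex space $M$, the {\em Kobayashi--Royden metric} $k_M(w)$ is the infimum of $1/|\lambda|$ over all holomorphic maps $j:\Delta\to M$ from the unit disc with $j'(0)=\lambda w$. We write $d_M$ for the Kobayashi pseudodistance, and $M$ is {\em hyperbolic} if $d_M$ is a distance.
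\end{definition}

On the disc $k_\Delta(\partial_t)^2=\rho$, where
$$
\rho=(1-|t|^2)^{-2},\qquad \partial_t\bar\partial_t\log\rho=2\rho .
$$

\begin{theorem}\label{schwarz}
Let $g:\sX\to\Delta$ be a smooth family of $n$-folds with central fibre $F$, and let $v=\kappa(\partial_t)\in H^1(F,T_F)$. If $n\leq4$, then
\begin{equation}\label{sharp}
|\langle v^n,q\rangle|\leq n!\cdot\|q\|\quad\text{for all } q\in H^0(F,\omega_F^2).
\end{equation}
For arbitrary $n$ this holds with $\sqrt{(2n)!}$ in place of $n!$.
\end{theorem}

For $n=1$ this is Royden's inequality between the Teichm\"uller and the Kobayashi metric. The constant $n!$ is attained by powers of elliptic curves.

\begin{theorem}\label{main}
Let $f:X\to Y$, $U$ and $d>0$ be as in the introduction. Assume that for some $\nu\geq1$ the sheaf $f_*\omega_{X/Y}^\nu$ contains an invertible sheaf $L$ of degree $n\nu d/2$. Let $\varphi:U\to M$ be a holomorphic map to a complex space, such that $f^{-1}(U)\to U$ is the pullback of a smooth family over $M$. If $n\leq 4$, then:
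\begin{enumerate}
\item[a.] $\varphi^*k_M=k_U$.
\item[b.] If $M$ is a manifold, then $d\varphi:T_U\to\varphi^*T_M$ has a holomorphic left inverse $P$ with $k_U(P(w))\leq k_M(w)$ for all $w$.
\item[c.] If $M$ is a hyperbolic manifold, then the lift $\tilde\varphi:\Delta\to\widetilde M$ to the universal coverings satisfies, for every $z\in\Delta$,
$$
\lim_{z'\to z}\frac{d_{\widetilde M}(\tilde\varphi(z),\tilde\varphi(z'))}{d_\Delta(z,z')}=1 .
$$
\end{enumerate}
For arbitrary $n$ one has $\varphi^*k_M>\frac12k_U$ on non-zero vectors.
\end{theorem}

Conjecture~D in \cite{HLZ26} says that, for a fine moduli space $M$ of polarized manifolds with semiample canonical sheaf, the quotient in c) is identically one.

Now let $Y$ be a projective manifold of dimension $b\geq 2$, and let $S$ be a reduced simple normal crossing divisor with $H=K_Y+S$ ample. Let $f:X\to Y$ be a surjective morphism from a projective manifold, with connected fibres and of relative dimension $n\geq1$. Assume that $f$ is smooth over $Y\setminus S$ and semistable in codimension one.

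\begin{theorem}[{\cite[Theorems 1.6 and 1.8]{Xu26}}]\label{xu}
Every non-zero coherent subsheaf $W\subset f_*\omega_{X/Y}^\nu$ satisfies
\begin{equation}\label{arakelov}
\frac{c_1(W)\cdot H^{b-1}}{\rk(W)}\leq\frac{n\nu}{b+1}\,H^b .
\end{equation}
In case of equality $S$ is empty, $Y$ is a compact ball quotient and
\begin{equation}\label{class}
c_1(W)\equiv\rk(W)\,\frac{n\nu}{b+1}\,K_Y .
\end{equation}
\end{theorem}

\begin{theorem}\label{ball}
Let $f:X\to Y$ be a smooth family of $n$-folds over a smooth compact ball quotient of dimension $b\geq2$. Then no non-zero coherent subsheaf $W\subset f_*\omega_{X/Y}^\nu$ satisfies \eqref{class}. Consequently the inequality \eqref{arakelov} is always strict.
\end{theorem}

Section~\ref{coverings} provides the Hodge theory used in all the proofs. Theorem~\ref{schwarz} is shown in Section~\ref{maximum} and Theorem~\ref{main} in Section~\ref{curves}. The proof of Theorem~\ref{ball} in Section~\ref{balls} does not depend on Section~\ref{maximum}, which is why it has no restriction on $n$.

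\section{Cyclic coverings and Higgs fields}\label{coverings}

The construction in this section is that of Viehweg and Zuo \cite[Section~4]{VZ02}. Let $s\in H^0(F,\omega_F^\nu)$ be non-zero. Choose a $\mu_\nu$-equivariant projective resolution $Z$ of $\{\sigma\in\omega_F;\ \sigma^\nu=s\}$ which is an isomorphism where $\sigma\neq0$, and let $\pi:Z\to F$ be the projection. We allow $Z$ to be disconnected. Contraction with $\sigma$, followed by the pullback of forms, maps $\pi^*\bigwedge^kT_F$ to $\Omega_Z^{n-k}$. It induces
$$
e:H^k(F,\textstyle\bigwedge^kT_F)\longrightarrow H^{n-k,k}(Z)\subset H^n(Z,\C).
$$
Write $Q(a,a')=\frac1\nu\int_Za\cup a'$, and $|a|^2=|Q(a,\bar a)|$ for $a$ of pure type. On primitive classes this is the Hodge norm, and there $|Q(a,a')|\leq|a|\,|a'|$. For $v\in H^1(F,T_F)$ put
$$
e_k=e(v^k),\qquad N_k=N_k(s,v)=|e_k|^2 .
$$
Any two resolutions are dominated by a third one, so $N_k$ does not depend on $Z$. We have $N_0=\|s\|$ and $N_{n+1}=0$. If $\nu=2$ and if $\beta$, $\beta'$ have complementary degrees, then
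\begin{equation}\label{pairing}
|Q(e(\beta),e(\beta'))|=|\langle\beta\beta',s\rangle| .
\end{equation}

\begin{lemma}\label{pointwise}\
\begin{enumerate}
\item[i.] Let $A$ be a Dolbeault representative of $v$, and let $\omega$ be a K\"ahler form on $F$. Then $N_k\leq C\cdot\sup|A|_\omega^{2k}\cdot N_0$, where $C$ depends only on $n$.
\item[ii.] Let $u\neq0$ be a holomorphic $n$-form on $Z$ such that $e_0u$ is $\mu_\nu$-invariant. Then $e_0u$ is the pullback of some $q\in H^0(F,\omega_F^2)$, and
$$
|\langle v^n,q\rangle|=|Q(e_n,u)|,\qquad \|q\|\leq|e_0|\,|u| .
$$
If the last inequality is an equality, then $q^\nu$ is a constant multiple of $s^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i) let $\omega'$ be a K\"ahler form on $Z$ and $\omega_\epsilon=\pi^*\omega+\epsilon\omega'$. Contracting $A^k$ with $\sigma$ gives a smooth Dolbeault representative $a$ of $e_k$. The harmonic representative has the smallest $L^2$ norm, so $\nu N_k$ is at most the squared $L^2$ norm of $a$ for $\omega_\epsilon$. Where $\pi$ is \'etale,
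$$
|a|^2_{\omega_\epsilon}\leq|a|^2_{\pi^*\omega}\leq C\,|A|_\omega^{2k}\,|s|_\omega^{2/\nu}.
$$
Integrate against the volume form of $\omega_\epsilon$ and let $\epsilon$ tend to zero.

In ii) the form $e_0u$ descends to a bicanonical form $q$ on $\{s\neq0\}$, with $\int|q|^2|s|^{-2/\nu}<\infty$. Since $s$ is locally bounded, the local coefficients of $q$ are square integrable, and $q$ extends holomorphically. The formula for the pairing holds on the level of forms, and the inequality is that of Cauchy--Schwarz. In case of equality $|u/e_0|$ is constant. Then the meromorphic function $q^\nu/s^2$ has constant absolute value.
\end{proof}

Next let $g:\sX\to T$ be a smooth family over a manifold. We call a nowhere vanishing section $s$ of $g_*\omega_{\sX/T}^\nu$ {\em equisingular} if the coverings $Z$ can be chosen as the fibres of a smooth projective morphism $\sZ\to T$, with an action of $\mu_\nu$ and an equivariant morphism to $\{\sigma^\nu=s\}\subset\omega_{\sX/T}$.

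Suppose only that $s\not\equiv0$ and that $T$ is connected. By equivariant resolution of the total space and generic smoothness, on each relatively compact open subset of $T$ the section $s$ is equisingular outside of a nowhere dense closed analytic subset. In the algebraic situation it is equisingular on a dense Zariski open set. The same argument applies to sections of $(\omega_{\sX/T}\otimes g^*\Lambda)^\nu$, for a line bundle $\Lambda$ on $T$.

Assume that $s$ is equisingular and choose an invariant relative polarization of $\sZ$. Let $\V$ be the $\mu_\nu$-eigenspace of the primitive middle cohomology which contains $e_0$. We write $(E=\bigoplus E^{n-k,k},\theta)$ for the Higgs bundle of this polarized variation of Hodge structures, and $D$ for the Chern connection of the Hodge metric. For tangent vectors $\xi_1,\ldots,\xi_k$ of $T$ one has
\begin{equation}\label{iterate}
\theta_{\xi_1}\cdots\theta_{\xi_k}e_0=\pm\, e\big(\kappa(\xi_1)\cdots\kappa(\xi_k)\big).
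\end{equation}
Indeed, multiplication with $\sigma$ and pullback map the exact sequence
$$
0\to g^*\Omega^1_T\otimes\Omega_{\sX/T}^{p-1}\to
\Omega^p_{\sX}/(g^*\Omega_T^2\wedge\Omega_{\sX}^{p-2})\to\Omega^p_{\sX/T}\to0,
$$
tensored with $\omega_{\sX/T}^{-1}$, to the corresponding sequence on $\sZ$. The connecting maps are the product with $\kappa$ for the first sequence and $\theta$ for the second. In particular the classes in \eqref{iterate} are primitive.

Let $\Lev_\xi$ denote the Levi form, evaluated on $(\xi,\bar\xi)$. Griffiths' curvature formula \cite{Gr70} says that a non-vanishing holomorphic section $a$ of $E^{n-k,k}$ satisfies
$$
|a|^2\,\Lev_\xi\log|a|^2=|\theta_\xi^*a|^2-|\theta_\xi a|^2+|(D_\xi a)^\perp|^2,
$$
where $\perp$ is the component orthogonal to $a$.

We will use it when $g$ is the pullback of a family over $\Delta$ under a submersion $t:T\to\Delta$, and $v=\kappa(\partial_t)$. After a change of signs of the $e_k$, formula \eqref{iterate} reads $\theta_\xi e_k=dt(\xi)\,e_{k+1}$. If $dt(\xi)=1$ and $k\geq1$, then pairing with $e_{k-1}$ shows that $|\theta_\xi^*e_k|^2\geq N_k^2/N_{k-1}$. Hence, wherever $e_k\neq 0$,
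\begin{align}
\Lev_\xi\log N_k&\geq\frac{N_k}{N_{k-1}}-\frac{N_{k+1}}{N_k}+\frac{|(D_\xi e_k)^\perp|^2}{N_k}
&&\text{if }dt(\xi)=1,\label{horizontal}\\
\Lev_\xi\log N_k&\geq\frac{|(D_\xi e_k)^\perp|^2}{N_k}&&\text{if }dt(\xi)=0.\label{vertical}
\end{align}
For $k=0$ the term $N_k/N_{k-1}$ is absent and both are equalities.

Finally we fix the constants
$$
\alpha_k=k(n+1-k),\qquad \gamma_k=\alpha_1\cdots\alpha_k=\frac{k!\,n!}{(n-k)!}.
$$
Note that $\alpha_k-\alpha_{k+1}=2k-n$ and $\gamma_1\gamma_{n-1}=\gamma_n=(n!)^2$.

\section{A maximum principle for bicanonical forms}\label{maximum}

To prove Theorem~\ref{schwarz} we may replace $t$ by $Rt$ with $R<1$ and let $R$ tend to $1$. So we assume that the family extends over a disc $\Delta'$ of radius larger than one. We also assume that $g_*\omega^2_{\sX/\Delta'}\neq0$, and we choose a frame $q_1,\ldots,q_l$ of this sheaf. The expression
$$
q(t,\lambda)=\lambda_1^2q_1(t)+\cdots+\lambda_l^2q_l(t)
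$$
is a section of the square of $\omega_{\sX/\Delta'}\boxtimes\sO_{\BP^{l-1}}(1)$. After shrinking $\Delta'$ slightly, it is equisingular outside of a proper closed analytic subset of $\Delta'\times\BP^{l-1}$.

The cone over this subset is analytic in the Stein manifold $\Delta'\times\C^l$. Hence it lies in the zero set of a holomorphic function $\delta(t,\lambda)\not\equiv0$, homogeneous of some degree $m$ in $\lambda$. We take $\delta$ to be divisible by $\lambda_1\cdots\lambda_l$, and we apply Section~\ref{coverings} to $s=q(t,\lambda)$ on
$$
T=\{(t,\lambda)\in\Delta\times\C^l;\ \delta(t,\lambda)\neq0\}.
$$
Here $\nu=2$, so $\V$ is the anti-invariant part and is stable under complex conjugation. A tangent vector $\xi$ of $T$ is called {\em vertical} if $dt(\xi)=0$.

\begin{lemma}\label{directions}
At each point of $T$ and for each $u\in E^{n,0}$ there is a vertical vector $\xi$ with $D_\xi e_0=u$. It satisfies
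$$
Q(D_\xi e_k,e_{n-k})=(-1)^kQ(u,e_n)\quad\text{for }0\leq k\leq n .
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{pointwise}, ii) the product $q'=2e_0u$ is a holomorphic bicanonical form. Since no $\lambda_i$ vanishes, there is a vertical $\xi$ with $\partial_\xi q=q'$. As $\theta_\xi e_0=0$, the Gauss--Manin derivative of $e_0$ in the direction $\xi$ is the holomorphic form $D_\xi e_0$. For a compact $n$-cycle $\Gamma$ in the \'etale covering $\{\sigma\neq0\}\subset Z$ we may differentiate under the integral:
$$
\int_\Gamma D_\xi e_0=\partial_\xi\int_\Gamma\sqrt q=\int_\Gamma\frac{q'}{2\sqrt q}=\int_\Gamma u .
$$
Holomorphic forms on $Z$ inject into the cohomology of a dense Zariski open subset \cite[3.2.13 and 3.2.14]{De71}. So $D_\xi e_0=u$.

Extend $\xi$ to a constant vector field, and abbreviate the index $\partial_t$ by $t$. Flatness of the Gauss--Manin connection gives $[D_\xi,\theta_t]=[D_t,\theta_\xi]$. Since $\theta_\xi$ kills all the $e_j$, we obtain
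$$
D_\xi e_k=\theta_tD_\xi e_{k-1}-\theta_\xi D_te_{k-1}.
$$
The Higgs field is skew for $Q$, so the last term pairs to zero with $e_{n-k}$. Therefore $Q(D_\xi e_k,e_{n-k})=-Q(D_\xi e_{k-1},e_{n-k+1})$.
\end{proof}

Consider on $T$ the functions
$$
r_k=\frac{N_k}{\rho^kN_0}\quad\text{and}\quad y=\frac{|\langle v^n,q\rangle|^2}{\rho^nN_0^2},
$$
and put $c_k=\sup r_k$. So $c_0=1$ and $c_{n+1}=0$, and $c_k=0$ implies $c_{k+1}=0$. These functions are invariant under scaling of $\lambda$. By \eqref{pairing}
\begin{equation}\label{ybound}
y\leq r_n\quad\text{and}\quad y\leq r_1r_{n-1}.
\end{equation}
A smooth lift of $\partial_t$ gives representatives of $v$ which are uniformly bounded for $|t|\leq1$. By Lemma~\ref{pointwise}, i) the functions $r_1,\ldots,r_n,y$ are therefore bounded, and they tend uniformly to zero for $|t|\to1$.

Their suprema may be approached only near $\delta=0$, where the coverings degenerate. The following variant of the maximum principles of Ahlfors and Omori--Yau takes care of this.

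\begin{lemma}\label{almost}
Let $\Phi$ be one of $r_1,\ldots,r_n,y$, written as $N/(\rho^kN_0^j)$ as in its definition, and assume that $\Phi\not\equiv0$. Then there are points $z_p\in T$ and real numbers $\eta_p\to0$, for $p=2,3,\ldots$, such that $\Phi(z_p)\to\sup\Phi$ and
$$
\Lev_\xi\log N+p\,|\partial_\xi\log\Phi|^2\leq2k\rho\,|dt(\xi)|^2+(j+\eta_p)\,\Lev_\xi\log N_0
$$
for all tangent vectors $\xi$ at $z_p$. We may assume that $N_0(z_p)=1$.
\end{lemma}

\begin{proof}
The function $\chi=\log(|\delta|^2/N_0^m)$ is invariant under scaling. It is bounded above, since $N_0$ is continuous and positive on the compact set $|t|\leq1$, $|\lambda|=1$. Normalize $\delta$ such that $\chi\leq0$.

For small $\epsilon>0$ the supremum of $\Phi^p+\epsilon\chi$ exceeds $((1-1/p)\sup\Phi)^p$. On $|\lambda|=1$ the function $\chi$ tends to $-\infty$ along $\delta=0$, and $\Phi$ tends to zero along $|t|=1$. So the supremum is attained at some $z_p\in T$, and $\Phi(z_p)>(1-1/p)\sup\Phi$. As $\log|\delta|^2$ is pluriharmonic, at this point
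$$
p\,\Phi^p\big(\Lev_\xi\log\Phi+p\,|\partial_\xi\log\Phi|^2\big)-\epsilon m\,\Lev_\xi\log N_0\leq0 .
$$
This is the asserted inequality with $\eta_p=\epsilon m/(p\,\Phi(z_p)^p)$, and we choose $\epsilon$ so small that $\eta_p<1/p$. The last statement follows by scaling.
\end{proof}

\begin{proposition}\label{constants}
One has $\sup y=c_n\leq(2n)!$. If $n\leq4$, then $c_k\leq\gamma_k$ for $0\leq k\leq n$.
\end{proposition}

\begin{proof}
Whenever we apply Lemma~\ref{almost}, we pass to a subsequence such that each $r_i(z_p)$ has a limit $x_i\in[0,c_i]$. By Lemma~\ref{directions} there is at each point a vector $\xi_0$ with $dt(\xi_0)=1$ and $D_{\xi_0}e_0=0$. For this vector
\begin{equation}\label{best}
\Lev_{\xi_0}\log N_0=-\rho\, r_1 .
\end{equation}

\begin{claim}\label{claimtop}
$\sup y=c_n\leq n\,c_{n-1}$.
\end{claim}

At a point of $T$ with $e_n\neq0$, apply Lemma~\ref{pointwise}, ii) to $u=\bar e_n$. It gives a bicanonical form $q'$ with $|\langle v^n,q'\rangle|^2/\|q'\|^2\geq N_n/N_0$. The left hand side is continuous in $(t,q')$, and the pairs coming from $T$ are dense among all pairs. Together with \eqref{ybound} this shows $\sup y=c_n$.

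If $c_n>0$, apply Lemma~\ref{almost} to $\Phi=y$ and $\xi=\xi_0$. Here $\log N$ is pluriharmonic and $j=2$, so \eqref{best} gives $x_1\leq n$. Then \eqref{ybound} yields $c_n\leq x_1x_{n-1}\leq n\,c_{n-1}$.

\begin{claim}\label{claimk}
Let $1\leq k\leq n$ and $c_k>0$. The limits attached to $\Phi=r_k$ satisfy $x_{k-1}>0$ and
\begin{equation}\label{toda}
x_1+\frac{c_k}{x_{k-1}}\leq2k+\frac{x_{k+1}}{c_k}.
\end{equation}
\end{claim}

Indeed, Lemma~\ref{almost} for $\xi=\xi_0$, combined with \eqref{horizontal} and \eqref{best}, gives
$$
(1+\eta_p)\,r_1+\frac{r_k}{r_{k-1}}\leq2k+\frac{r_{k+1}}{r_k}
$$
at $z_p$, and the right hand side stays bounded.

\begin{claim}\label{claimnext}
If $n\geq2$, then $c_{n-1}\leq2(n-1)\,c_{n-2}$.
\end{claim}

Put $k=n-1$, assume that $c_k>0$, and consider the points $z_p$ for $\Phi=r_k$. Let $u\in E^{n,0}$ be a unit vector and choose $\xi$ as in Lemma~\ref{directions}. Decompose orthogonally
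$$
u=a\,e_0+u^\perp,\qquad D_\xi e_k=a'e_k+(D_\xi e_k)^\perp .
$$
Then $\partial_\xi\log r_k=a'-a$. Lemma~\ref{almost} and \eqref{vertical} give
$$
\frac{|(D_\xi e_k)^\perp|^2}{N_k}+p\,|a'-a|^2\leq(1+\eta_p)\,|u^\perp|^2 .
$$
So $a'-a$ tends to zero. Since $|a|^2+|u^\perp|^2=1$, we get $|D_\xi e_k|^2\leq(1+o(1))N_k$, uniformly in $u$. By Lemma~\ref{directions}
$$
|Q(u,e_n)|^2=|Q(D_\xi e_{n-1},e_1)|^2\leq(1+o(1))\,N_{n-1}N_1 .
$$
The maximum of the left hand side over $u$ is $N_n$. Hence $x_n\leq x_1c_{n-1}$. Inserting this in \eqref{toda} cancels $x_1$ and proves the claim.
\medskip

By \eqref{toda} we have $c_k/c_{k-1}\leq2k+c_{k+1}/c_k$ whenever $c_k>0$. If $c_n>0$, descending induction gives $c_k/c_{k-1}\leq(n+k)(n+1-k)$, and the product of these bounds is $(2n)!$.

For $n\leq2$ the bounds $c_k\leq\gamma_k$ are Claims~\ref{claimtop} and \ref{claimnext}. For $n=3,4$ we may assume $c_1>0$. For $k=1$ one has $x_1=c_1$ and $x_0=1$, so \eqref{toda} gives
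\begin{equation}\label{first}
2c_1-2\leq c_2/c_1 .
\end{equation}
If $n=3$, then $c_2\leq4c_1$. Hence $c_1\leq3$, $c_2\leq12$ and $c_3\leq36$.

Let $n=4$. If $c_2=0$, we are done by \eqref{first}. Otherwise $c_3\leq6c_2$, and \eqref{toda} for $k=2$ provides a number $x$ with
$$
0<x\leq c_1\quad\text{and}\quad c_2\leq x(10-x).
$$
In particular $c_2\leq25$, so $c_1<5$ by \eqref{first}. As $x(10-x)$ increases on $[0,5]$, we find $c_2\leq c_1(10-c_1)$. Now \eqref{first} gives $2c_1-2\leq10-c_1$. So $c_1\leq4$ and $c_2\leq24$, and then $c_3\leq144$ and $c_4\leq576$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{schwarz}]
By continuity $|\langle v^n,q\rangle|^2\leq c_n\,\rho^n\|q\|^2$ holds for all $t\in\Delta$ and all bicanonical forms $q$ on the fibre over $t$. Take $t=0$.
\end{proof}

For the splitting we need a polarized version of \eqref{sharp}.

\begin{corollary}\label{polarized}
Let $g:\sX\to M$ be a smooth family of $n$-folds over a manifold, with $n\leq4$. For $w,\xi\in T_xM$ and a bicanonical form $q$ on the fibre over $x$,
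$$
|\langle\kappa(w)\kappa(\xi)^{n-1},q\rangle|\leq n!\cdot k_M(w)\,k_M(\xi)^{n-1}\,\|q\| .
$$
\end{corollary}

\begin{proof}
On the total space of $g_*\omega^2_{\sX/M}$ the tautological section is equisingular near each point of a dense open set. Assume first that $(x,q)$ lies in this set. Near such a point $N_k(q,\kappa(w))$ is continuous in $(x,q,w)$. Apply Proposition~\ref{constants} to the pullback of $g$ under a map $j:\Delta'\to M$ with $j(0)=x$. By continuity $N_k(q,\kappa(j'(0)))\leq\gamma_k\|q\|$, and therefore
$$
N_k(q,\kappa(w))\leq\gamma_k\,k_M(w)^{2k}\,\|q\|
$$
for all $w\in T_xM$. The assertion follows from \eqref{pairing} and $\gamma_1\gamma_{n-1}=(n!)^2$. It extends to all $(x,q)$, since $k_M$ is upper semicontinuous on a manifold \cite{Ro71b}.
\end{proof}

\section{Families over curves}\label{curves}

In this section and the next $n$ and $\nu$ are arbitrary, unless stated otherwise. Over an algebraic curve, the equalities $\psi_0=\cdots=\psi_n$ below are derived in \cite[Section~2.2]{HLZ26} from Simpson's correspondence. We give a local argument, since we will need it on non-algebraic discs as well.

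\begin{lemma}\label{subharmonic}
Let $g:\sX\to V$ be a smooth family over a domain $V\subset\Delta$, let $v=\kappa(\partial_t)$, and let $s$ be an equisingular section of $g_*\omega^\nu_{\sX/V}$. Let $h$ be a positive function with $\partial_t\bar\partial_t\log h=-n\rho$. Put
$$
\psi_k=\frac{N_k(s,v)}{\gamma_k\,\rho^k\,h},\qquad\Psi=\psi_0+\cdots+\psi_n .
$$
Then $\Psi$ is subharmonic. If it is harmonic, then $\psi_0=\cdots=\psi_n$, and $q=e_0\bar e_n/N_n$ is a holomorphic section of $g_*\omega^2_{\sX/V}$ with
\begin{equation}\label{extremal}
|\langle v^n,q\rangle|=1,\qquad\|q\|\leq(N_0/N_n)^{1/2}=\rho^{-n/2}/n!\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be the largest index with $e_\ell\not\equiv0$. Outside of the zeros of $e_\ell$, and for $k\leq\ell$, the inequality \eqref{horizontal} and $\alpha_k-\alpha_{k+1}=2k-n$ give
$$
\partial_t\bar\partial_t\log\psi_k\geq
\rho\,\alpha_k\Big(\frac{\psi_k}{\psi_{k-1}}-1\Big)-\rho\,\alpha_{k+1}\Big(\frac{\psi_{k+1}}{\psi_k}-1\Big)
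+\frac{|(D_te_k)^\perp|^2}{N_k}.
$$
Here $\psi_{\ell+1}=0$, and the term with $\alpha_0=0$ is absent. We multiply by $\psi_k$, use $\partial_t\bar\partial_t\psi_k\geq\psi_k\,\partial_t\bar\partial_t\log\psi_k$, and sum up:
$$
\partial_t\bar\partial_t\Psi\geq\rho\sum_{k=1}^{\ell+1}\alpha_k\frac{(\psi_k-\psi_{k-1})^2}{\psi_{k-1}}
+\sum_{k=0}^{\ell}\psi_k\frac{|(D_te_k)^\perp|^2}{N_k}.
$$
So the smooth function $\Psi$ is subharmonic.

If $\Psi$ is harmonic, all terms on the right vanish. The one with $k=\ell+1$ forces $\ell=n$, and the others in the first sum force $\psi_k=\psi_{k-1}$. Moreover $(D_te_n)^\perp=0$, which means $D_t(e_n/N_n)=0$. Hence $u=\bar e_n/N_n$ depends holomorphically on $t$. It lies in the eigenspace conjugate to $\V$, so Lemma~\ref{pointwise}, ii) applies and gives \eqref{extremal}.
\end{proof}

\begin{proof}[Proof of a) and of the last assertion in Theorem~\ref{main}]
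The sheaf $L^2\otimes\Omega^1_Y(\log S)^{-n\nu}$ has degree zero, hence a flat hermitian metric. Together with $k_U$ it defines a metric on $L|_U$. Let $s$ be a local generator of $L$ and let $t$ be a local coordinate coming from the universal covering $\Delta\to U$. Then $h=|s|^{2/\nu}$ satisfies $\partial_t\bar\partial_t\log h=-n\rho$.

Let $U'\subset U$ be a dense Zariski open set on which $L$ has an equisingular generator. The functions $\psi_k$ do not depend on $s$ or $t$, so $\Psi$ is a subharmonic function on $U'$. We show that it is bounded. Near $U\setminus U'$ this follows from Lemma~\ref{pointwise}, i).

Near a point of $S$, choose a coordinate $\tau$ and a local generator $s$ of $L$. Then $h$ is comparable to $|\log|\tau||^n$. Locally $f$ has the form $\tau=z_0\cdots z_i$ with $i\leq n$, and $\omega_{X/Y}$ is generated by $dz_1\wedge\cdots\wedge dz_n/(z_1\cdots z_i)$. Hence $\|s\|=O(|\log|\tau||^n)$, and $\psi_0$ is bounded. The Higgs field of a polarized variation of Hodge structures on a punctured disc is bounded for the Poincar\'e metric \cite[Theorem~1]{Si90}. So $\psi_k\leq C\psi_{k-1}$, and $\Psi$ is bounded as well.

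Thus $\Psi$ extends to a subharmonic function on the compact curve $Y$, and it is constant. Let $\xi$ be a tangent vector of $U'$ with $k_U(\xi)=1$. By \eqref{extremal} there is a bicanonical form $q\neq0$ on the fibre with
\begin{equation}\label{lower}
|\langle\kappa(\xi)^n,q\rangle|\geq n!\cdot\|q\| .
\end{equation}
Normalizing $\|q\|=1$ and passing to limits, we find such a form at every point of $U$.

If $j:\Delta\to M$ satisfies $j'(0)=\lambda\,d\varphi(\xi)$, the induced family over $\Delta$ has the Kodaira--Spencer class $\lambda\kappa(\xi)$ at the origin. For $n\leq4$, Theorem~\ref{schwarz} and \eqref{lower} give $|\lambda|\leq1$. So $\varphi^*k_M\geq k_U$, and the opposite inequality holds for every holomorphic map. For arbitrary $n$ we get $|\lambda|^{2n}\leq\binom{2n}{n}<2^{2n}$.
\end{proof}

\begin{proof}[Proof of b) in Theorem~\ref{main}]
Theorem~\ref{schwarz}, applied to the universal covering of $U$, shows that \eqref{lower} is an equality. So the inequality in \eqref{extremal} is an equality as well. By Lemma~\ref{pointwise}, ii) the form $q^\nu$ is a multiple of $s^2$ at each point of $U'$.

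Since $\psi_0=\|s\|/h$ is a positive constant, $L|_U$ is a subbundle. Over $U$ the map $[q]\mapsto[q^\nu]$ is a closed embedding between the bundles of lines in $f_*\omega^2_{X/Y}$ and in $f_*\omega^{2\nu}_{X/Y}$. So the lines $\C q$ extend to a holomorphic line subbundle over all of $U$, on which \eqref{lower} is an equality by continuity. Define
$$
P(w)=\frac{\langle\kappa(w)\kappa(\xi)^{n-1},q\rangle}{\langle\kappa(\xi)^n,q\rangle}\cdot\xi .
$$
This is independent of the scaling of $\xi$ and $q$, hence holomorphic, and $P\circ d\varphi={\rm id}$. Corollary~\ref{polarized} and part a) give $k_U(P(w))\leq k_M(w)$.
\end{proof}

\begin{proof}[Proof of c) in Theorem~\ref{main}]
On a hyperbolic manifold, $d_M$ is the integrated form of $k_M$ and induces the topology, and $k_M$ is locally bounded below by a hermitian metric \cite{Ro71b}.

Let $x\in M$ be the image of $z$, and let $\xi$ and $q$ be as above. Choose a holomorphic function $G$ near $x$ with $P(w)=dG(w)\,\xi$ for $w\in T_xM$. Extend $d\varphi(\xi)$ and $q$ continuously to a neighborhood of $x$. The quotient in the definition of $P$ then becomes a continuous one-form, equal to $dG$ at $x$. Corollary~\ref{polarized}, the upper semicontinuity of $k_M$ and its local lower bound imply that, for each $\epsilon>0$,
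$$
|dG|\leq(1+\epsilon)\,k_M
$$
on some neighborhood of $x$.

Sufficiently short paths starting at $x$ stay in this neighborhood. So $|G(x')-G(x)|\leq(1+\epsilon)\,d_M(x,x')$ for $x'$ close to $x$. Since $d(G\circ\varphi)(\xi)=1$ and since $\widetilde M\to M$ does not increase distances, the limit inferior in c) is at least one. The quotient itself is at most one.
\end{proof}

\section{Families over ball quotients}\label{balls}

Let $Y$ be a smooth compact ball quotient of dimension $b$, and let $T^1Y$ be the bundle of tangent vectors with $k_Y(\xi)=1$. For $\xi\in T^1Y$ let $j_\xi:\Delta\to Y$ be the complex geodesic with $j_\xi'(0)=\xi$, and put $\xi_t=(1-|t|^2)\,j_\xi'(t)$. The map $\xi\mapsto\xi_t$ is composed of rotations and of the geodesic flow, so it preserves the Liouville measure on $T^1Y$.

An average over these discs will replace the compactness of the curve in Section~\ref{curves}. Integration along complex geodesics is used in a similar way in \cite{KM17}.

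\begin{lemma}\label{average}
Let $\Psi$ be a bounded measurable function on $T^1Y$. Assume that, for almost all $\xi$, the function $t\mapsto\Psi(\xi_t)$ is subharmonic outside of a closed discrete subset of $\Delta$. Then, for almost all $\xi$, it is harmonic there.
\end{lemma}

\begin{proof}
Bounded subharmonic functions extend across discrete sets. So for a test function $\chi\geq0$ on $\Delta$ the Lebesgue integral
$$
I(\xi)=\int_\Delta\Psi(\xi_t)\,\partial_t\bar\partial_t\chi
$$
is non-negative for almost all $\xi$. The mean of $\Psi(\xi_t)$ over $\xi$ does not depend on $t$, so the mean of $I$ is zero. Hence $I$ vanishes almost everywhere. Apply this to countably many $\chi$ such that the sets $\{\chi>0\}$ cover $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball}]
Assume that $W$ satisfies \eqref{class}, and let $r$ be its rank. The invertible sheaf $\det(W)$ injects into $(f_*\omega_{X/Y}^\nu)^{\otimes r}$. This is the $\nu$-canonical direct image of the $r$-th fibre power of $f$, a smooth family of $rn$-folds. So we may assume that $W=L$ is invertible.

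By the $\partial\bar\partial$-lemma $L$ has a metric whose curvature is $n\nu/(b+1)$ times the curvature of the invariant metric on $K_Y$. The invariant volume form on the ball has the density $(1-|z|^2)^{-b-1}$. Hence, for a local generator $s$ of $L$, the function $h=|s|^{2/\nu}$ satisfies $\partial_t\bar\partial_t\log h=-n\rho$ along each $j_\xi$.

Let $Y'\subset Y$ be a dense Zariski open set on which $L$ has an equisingular generator $s$. For $\xi\in T^1Y'$ the complement of $j_\xi^{-1}(Y')$ in $\Delta$ is discrete.

\begin{claim}\label{claimone}
$N_n(s,\kappa(\xi))=(n!)^2\,\|s\|$ for all $\xi\in T^1Y'$.
\end{claim}

The function
$$
\Psi(\xi)=\sum_{k=0}^n\frac{N_k(s,\kappa(\xi))}{\gamma_k\,h}
$$
is continuous on $T^1Y'$. It is bounded by Lemma~\ref{pointwise}, i) and the compactness of $Y$. Along $j_\xi$ it is the subharmonic function of Lemma~\ref{subharmonic}. By Lemma~\ref{average} it is harmonic along almost all $j_\xi$. By Lemma~\ref{subharmonic} and Fubini's theorem the claim holds almost everywhere, hence everywhere by continuity.
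\medskip

For $\xi\in T^1Y'$ let $q_\xi=e_0\bar e_n/N_n$ be the bicanonical form attached to $s$ and $v=\kappa(\xi)$. It depends continuously on $\xi$. By Lemma~\ref{pointwise}, ii) and Claim~\ref{claimone},
\begin{equation}\label{qxi}
|\langle\kappa(\xi)^n,q_\xi\rangle|=1\quad\text{and}\quad\|q_\xi\|\leq1/n!\,.
\end{equation}

\begin{claim}\label{claimtwo}
$\|q_\xi\|=1/n!$ for all $\xi\in T^1Y'$.
\end{claim}

We repeat the argument, this time with the double coverings defined by the forms $q_\xi$. Put
$$
\Psi'(\xi)=\sum_{k=0}^n\frac{N_k(q_\xi,\kappa(\xi))}{\gamma_k}.
$$
This function is bounded by \eqref{qxi} and Lemma~\ref{pointwise}, i). It is also measurable. Indeed, by noetherian induction the complement of the zero section in $f_*\omega^2_{X/Y}$ is a finite union of smooth locally closed subvarieties on which the tautological section is equisingular. Over each of them $N_k(q,\kappa(\xi))$ is continuous in $(q,\xi)$.

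Consider one of the discs $j_\xi$ along which $\Psi$ is harmonic. By Lemma~\ref{subharmonic} the section $q(t)=\rho^{-n/2}q_{\xi_t}$ is holomorphic on $j_\xi^{-1}(Y')$. It is bounded, so it extends to $\Delta$. Outside of a discrete set it is locally equisingular. The function $\Psi'(\xi_t)$ is the one which Lemma~\ref{subharmonic} attaches to the section $q(t)$ and to $h=\rho^{-n/2}$. So it is subharmonic, and by Lemma~\ref{average} it is harmonic for almost all $\xi$.

It follows that $N_n(q_\xi,\kappa(\xi))=(n!)^2\|q_\xi\|$ almost everywhere. By \eqref{pairing}
$$
1=|\langle\kappa(\xi)^n,q_\xi\rangle|\leq\big(N_n(q_\xi,\kappa(\xi))\,\|q_\xi\|\big)^{1/2}=n!\cdot\|q_\xi\| .
$$
With \eqref{qxi} and continuity this proves the claim.
\medskip

Fix $x\in Y'$. Claim~\ref{claimtwo} is the case of equality in Lemma~\ref{pointwise}, ii). So for all unit vectors $\xi\in T_xY$ the form $q_\xi^\nu$ is a multiple of $s(x)^2$. Hence the $q_\xi$ are all multiples of a single form $q$. By \eqref{qxi} the homogeneous polynomial
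$$
\xi\longmapsto\langle\kappa(\xi)^n,q\rangle
$$
of degree $n\geq1$ has no zero on $T_xY\setminus\{0\}$. This is impossible for $b\geq2$.

The strictness of \eqref{arakelov} now follows from Theorem~\ref{xu}.
\end{proof}

\section{Examples and open questions}

Equality in \eqref{sharp} occurs in the following families.\\[.2cm]
{\bf i)} Let $C_t$ be the elliptic curve with constant Beltrami coefficient $t\in\Delta$, and consider $C_t^n$. Here $v$ is represented by $\sum d\bar z_i\otimes\partial_{z_i}$. For $q=(dz)^2$ one finds $N_k=\gamma_kN_0$ and $|\langle v^n,q\rangle|=n!\,\|q\|$. So all the constants $\gamma_k$ in Proposition~\ref{constants} are optimal.\\[.1cm]
{\bf ii)} More generally, let $C_t$ be the Teichm\"uller disc of a holomorphic quadratic differential $\phi$. Then $C_t^n$ and $q=\phi\boxtimes\cdots\boxtimes\phi$ give equality. If $\phi$ has a zero of odd order, the double covering defined by $q$ is ramified.\\[.1cm]
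{\bf iii)} Suppose in ii) that $n=2$ and that $\phi$ is invariant under a hyperelliptic involution $\iota$. Then $q$ descends to the minimal resolution of $(C_t\times C_t)/(\iota,\iota)$ and still gives equality. By Theorem~\ref{schwarz} this disc is isometric for the Kobayashi--Royden metric in every smooth family containing it. The other members of that family need not be related to products of curves.\\[.2cm]
Two steps separate Theorem~\ref{main} from the full conjecture of Hu, L\"u and Zuo, and Theorem~\ref{ball} raises a third question.
\begin{itemize}
\item[1)] Does \eqref{sharp} hold for $n\geq5$? Our argument gives no lower bound for $x_1$ in \eqref{toda} when $3\leq k\leq n-2$.
\item[2)] In Theorem~\ref{main}, does $\tilde\varphi$ preserve the distance between any two points?
\item[3)] For fixed $n$ and $b\geq2$, can the coefficient $n\nu/(b+1)$ in \eqref{arakelov} be replaced by a smaller one?
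\end{itemize}

\end{document}
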